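\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\FE}{FE}
\newcommand\op{\mathrm{op}}
\newcommand\tp{\mathrm{top}}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\B{\mathbb B}
\newcommand\cA{\mathcal A}
\newcommand\bl{\bullet}
\newcommand\ld{\lambda}
\newcommand\up{\upsilon}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varpi}
\newcommand\al{\alpha}
\newcommand\te{\tilde e}
\newcommand\tf{\tilde f}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newcommand\one{\mathbf 1}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
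\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{Semi-Modules and Crystal Bases via Sorting and Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\GL_n$ and superbasic $b$, Shimada found an explicit formula which attaches to a crystal element the corresponding top extended semi-module, and hence an orbit of irreducible components of an affine Deligne-Lusztig variety.
We give a short proof of his theorem.
From the crystal element we build one periodic sequence of decreasing integer vectors.
The theorem is read off from the quotients and remainders of these vectors on division by $n$.
\end{abstract}

\section{Introduction}
\label{introduction}
Let $F$ be a non-archimedean local field with uniformizer $\vp$.
Write $L$ for its completed maximal unramified extension, $\mathcal O$ for the integers of $L$, and $\sigma$ for the Frobenius.
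Throughout, $G=\GL_n$ with $n\geq 2$, and $K=G(\mathcal O)$.
Cocharacters of the diagonal torus are regarded as elements of $\Z^n$.
An element $b\in G(L)$ and a dominant cocharacter $\mu$ give rise to the affine Deligne-Lusztig variety
$$X_\mu(b)=\{gK\in G(L)/K\mid g^{-1}b\sigma(g)\in K\vp^\mu K\}.$$
The $\sigma$-centralizer $J_b(F)$ of $b$ permutes the set $\Irr X_\mu(b)$ of its top-dimensional irreducible components.

Chen and Zhu conjectured that the orbits are indexed by one weight space of the crystal $\B_\mu$ of highest weight $\mu$:
\begin{equation}
\label{CZ}
J_b(F)\backslash \Irr X_\mu(b)\cong \B_\mu(\ld_b).
\end{equation}
Their conjecture concerns all unramified groups.
After the cases treated by Xiao-Zhu \cite{XZ} and Hamacher-Viehmann \cite{HV}, the equality of cardinalities was obtained by Zhou-Zhu \cite{ZZ} and by Nie, and Nie \cite{Nie} constructed a natural bijection.

The central case is that of superbasic $b$, and we restrict ourselves to it.
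Thus
$$b=\eta^m,\qquad \eta=\begin{pmatrix}0&\vp\\ 1_{n-1}&0\end{pmatrix},\qquad
\ld_b(i)=\Big\lfloor \frac{im}{n}\Big\rfloor-\Big\lfloor\frac{(i-1)m}{n}\Big\rfloor,$$
with $m$ prime to $n$.
We assume $\mu(1)+\cdots+\mu(n)=m$, since otherwise $X_\mu(b)$ is empty, and we arrange $\mu(n)=0$ by a central twist.
In this case the left side of \eqref{CZ} is also indexed by the set $\A^\tp_{\mu,b}$ of top extended semi-modules of Viehmann \cite{Viehmann}.
So \eqref{CZ} becomes a bijection $\Gamma^G\colon \A_{\mu,b}^\tp\to\B_\mu(\ld_b)$.
Nie asked for an explicit description of this correspondence, and Shimada \cite{Shimada} gave one.

His answer passes through a minuscule variety for $G^d$, where $d=\mu(1)$.
Let $k_1\le\cdots\le k_d$ be the column lengths of $\mu$, and let $\mu_j=(1,\ldots,1,0,\ldots,0)$ with $k_j$ ones.
Put $\mu_\bl=(\mu_1,\ldots,\mu_d)$ and $b_\bl=(1,\ldots,1,b)$.
The variety $X_{\mu_\bl}(b_\bl)$ is formed with the Frobenius $(g_1,\ldots,g_d)\mapsto(g_2,\ldots,g_d,\sigma(g_1))$.
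Let $I\subset K$ consist of the matrices that are lower triangular modulo $\vp$, and put
$$\cA^\tp_{\mu_\bl,b_\bl}=\{\ld_\bl\in(\Z^n)^d\mid \dim (X_{\mu_\bl}(b_\bl)\cap I^d\vp^{\ld_\bl}K^d/K^d)=\dim X_{\mu_\bl}(b_\bl)\}.$$
The group $\eta^\Z$ acts diagonally on this set.
We denote the orbit of $\ld_\bl$ by $[\ld_\bl]$ and the set of orbits by $\A^\tp_{\mu_\bl,b_\bl}$.
The first projection gives a map $\pr\colon \A^\tp_{\mu_\bl,b_\bl}\to\bigsqcup_{\mu'\le\mu}\A^\tp_{\mu',b}$.
Our aim is a short proof of the following result.

\begin{thm}[Shimada; see Theorem \ref{main}]
\label{A}
Let $\bb\in\B_\mu(\ld_b)$.
Formula \eqref{xi}, which involves only the crystal structure, yields elements $\ld^1_\bl(\bb),\ldots,\ld^n_\bl(\bb)$ of $\cA^\tp_{\mu_\bl,b_\bl}$ with $\ld^k_\bl(\bb)=\eta^{k-1}\ld^1_\bl(\bb)$.
Their common class is the only element of $\A^\tp_{\mu_\bl,b_\bl}$ that $\pr$ sends to $(\Gamma^G)^{-1}(\bb)\in\A^\tp_{\mu,b}$.
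\end{thm}

The only earlier proof we know is that of \cite[\S5]{Shimada}; for later work on the subject, see \cite{Shimada2} and \cite{Shimada3}.
That proof starts from the formula and follows the numbers $\ve_i$ along the Weyl group orbit of $\bb$.
It takes about twenty auxiliary statements, many of them proved case by case.

We construct the solution first and recognize the formula afterwards.
Let $x_1,\ldots,x_d\in\{0,1\}^n$ be the columns of $\bb$.
We look for decreasing vectors $a_1,\ldots,a_{d+1}\in\Z^n$ such that $a_{j+1}$ is obtained by sorting $a_j+nx_j$, and $a_{d+1}=a_1+(m,\ldots,m)$.
There are two steps.
First, we write the $a_j$ down by requiring that the entries exchanged at positions $i$ and $i+1$ differ by the residue of $im$ modulo $n$.
A single identity, \eqref{gap}, shows that these vectors are decreasing.
Second, the vectors $\lfloor a_j/n\rfloor$ form a dominant path which meets every wall, and whose steps are the columns of a conjugate of $\bb$.
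The starting point of such a path is determined by the numbers $\ve_i$ of that conjugate, and this is Shimada's formula.

Several ingredients are borrowed.
The entries of $a_j$ are generators of semi-modules, a tool going back to de Jong-Oort \cite{dJO}.
The sorting recursion is in \cite[\S3.3]{Nie}, where it is shown that for a given top $\ld_\bl$ the sorting permutations multiply to a Coxeter element.
In \cite[Remark 4.6]{Shimada} they are matched with the permutations coming from the crystal, as a consequence of the main theorem.
McCammond-Thomas-Williams \cite{MTW} study the same kind of recursion for parking functions and find fixed points by Brouwer's theorem.
Reading $\ve_i$ from the minimum of a path is the viewpoint of Littelmann \cite{Littelmann}.
Our contribution is the two steps above.
Apart from standard facts on crystals, we quote only Nie's description of $\Gamma^G$ (Theorem \ref{Nie}).
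As in \cite{Shimada}, it serves at the very end to translate a combinatorial identity into geometry.

In \S\ref{notation} and \S\ref{crystal} we set up notation and recall what we need about crystals.
In \S\ref{semi} we describe the construction, state the precise theorem and work through an example.
The proof occupies \S\ref{proof}.

\section{Notations}
\label{notation}
The Weyl group $W_0$ is the symmetric group, acting on $\Z^n$ by $(w\ld)(i)=\ld(w^{-1}(i))$.
The roots $\chi_{i,k}$ are given by $\la\chi_{i,k},\ld\ra=\ld(i)-\ld(k)$.
They form $\Phi_+$ for $i<k$ and $\Phi_-$ for $i>k$.
For $1\le i<n$, put $\al_i=\chi_{i,i+1}$, with coroot $\al_i^\vee$ and reflection $s_i$.
Let $\tau=s_1\cdots s_{n-1}$, so that $\tau(i)\equiv i+1\pmod n$.
The element $\eta$ acts on $\Z^n$ by
$$\eta\ld=(\ld(n)+1,\ld(1),\ldots,\ld(n-1)).$$
We put $\one=(1,\ldots,1)$, and we apply $\lfloor\cdot\rfloor$ to vectors entrywise.

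Write $m=cn+m_0$ with $0<m_0<n$.
For $0\le i\le n$, let $r_i\in\{0,\ldots,n-1\}$ be the residue of $im$ modulo $n$.
Then $r_0=r_n=0$, while $r_1,\ldots,r_{n-1}$ are distinct and nonzero.
We have $r_i-r_{i-1}=m-n\ld_b(i)$, that is,
\begin{equation}
\label{sum}
n\ld_b+\sum_{i=1}^{n-1}r_i\al_i^\vee=m\one.
\end{equation}
Since $|r_i-r_{i-1}|<n$, it follows that for $1\le i\le n$,
\begin{equation}
\label{step}
(r_i-r_{i-1},\ \ld_b(i))=(m_0,\ c)\quad\text{or}\quad(m_0-n,\ c+1).
\end{equation}

\section{Crystal Bases}
\label{crystal}
We use $\wt$, $\te_i$, $\tf_i$, $\ve_i$ and tensor products of crystals as in \cite{HK}; these are also the conventions of \cite{Shimada}.

\subsection{Conjugates}
By \cite[Theorem 7.2.2]{Kashiwara}, $W_0$ acts on the crystal of any finite-dimensional representation, compatibly with $\wt$.
If $k=\la\al_i,\wt(\bc)\ra$, then $s_i\bc$ is $\tf_i^k\bc$ for $k\geq0$ and $\te_i^{-k}\bc$ for $k\le0$.
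The stabilizer of $\wt(\bc)$ fixes $\bc$.
Indeed, after conjugating we may assume that $\wt(\bc)$ is dominant, and then the stabilizer is generated by the $s_i$ with $k=0$.
So for each $\ld\in W_0\wt(\bc)$, the orbit $W_0\bc$ has exactly one element of weight $\ld$, the {\it conjugate of $\bc$ of weight $\ld$}.

\subsection{The Minuscule Case}
We identify $\B_{\mu_j}$ with $W_0\mu_j\subset\{0,1\}^n$ by the weight map.
If $\la\al_i,x\ra=-1$, then $\te_ix=x+\al_i^\vee$ and $\ve_i(x)=1$; otherwise $\te_ix=0$.
Put $\B_{\mu_\bl}=\B_{\mu_1}\otimes\cdots\otimes\B_{\mu_d}$.
Its elements are tuples $\bc=(z_1,\ldots,z_d)$, and we call the $z_j$ the {\it columns} of $\bc$.
The {\it $i$-th height function} of $\bc$ is
$$l\mapsto\la\al_i,z_1+\cdots+z_l\ra\qquad(0\le l\le d).$$
The usual signature rule takes the following form.

\begin{lemm}
\label{signature}
Let $P$ be the $i$-th height function of $\bc$, and let $l$ be the first point at which $P$ attains its minimum.
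Then $\ve_i(\bc)=-P(l)$.
If $l=0$, then $\te_i\bc=0$.
Otherwise $\te_i$ adds $\al_i^\vee$ to the $l$-th column and fixes the others.
\end{lemm}
\begin{proof}
We use induction on $d$, the case $d=1$ being clear.
Write $\bc=\bc'\otimes z_d$.
By the tensor product rule, $\ve_i(\bc)=\max\{\ve_i(\bc'),\ \ve_i(z_d)-P(d-1)\}$, and $\te_i$ acts on $z_d$ exactly when the second term is strictly larger.
Since $\ve_i(\bc')=-\min_{j<d}P(j)$, this happens exactly when $P(d)<\min_{j<d}P(j)$, and the second term is then $-P(d)$.
\end{proof}

Each connected component of $\B_{\mu_\bl}$ is isomorphic to some $\B_{\mu'}$ with $\mu'\le\mu$.
This defines a map $\otimes\colon\B_{\mu_\bl}\to\bigsqcup_{\mu'\le\mu}\B_{\mu'}$.
The highest weight $\mu=\mu_1+\cdots+\mu_d$ occurs once, so exactly one component is isomorphic to $\B_\mu$.
Hence there is a unique embedding of crystals $\FE\colon\B_\mu\to\B_{\mu_\bl}$, and
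\begin{equation}
\label{fiber}
\otimes^{-1}(\bb)=\{\FE(\bb)\}\qquad(\bb\in\B_\mu).
\end{equation}
On tableaux, $\FE$ lists the columns from right to left (the Far-Eastern reading).
By the columns and height functions of $\bb$ we mean those of $\FE(\bb)$.

\section{Semi-Modules and Crystal Bases}
\label{semi}
\subsection{Irreducible Components}
For $\ld\in\Z^n$, let $\up_\ld\in W_0$ be determined by
$$\up_\ld\Phi_+=\{\al\in\Phi_+\mid\la\al,\ld\ra\geq1\}\cup\{\al\in\Phi_-\mid\la\al,\ld\ra\geq0\}.$$
For $\ld_\bl\in(\Z^n)^d$, put $\ld_{d+1}=b\ld_1$ and define $\ld_\bl^\flat$ by
$$\ld_j^\flat=\up_{\ld_j}^{-1}(\ld_{j+1}-\ld_j)\qquad(1\le j\le d).$$

\begin{theo}[{\cite[Proposition 2.9, Theorems 0.5, 0.7 and 3.3]{Nie}}]
\label{Nie}
A tuple $\ld_\bl$ lies in $\cA^\tp_{\mu_\bl,b_\bl}$ if and only if $\ld_\bl^\flat\in\B_{\mu_\bl}(\ld_b)$.
The map
$$\Gamma^{G^d}\colon\A^\tp_{\mu_\bl,b_\bl}\to\B_{\mu_\bl}(\ld_b),\qquad[\ld_\bl]\mapsto\ld_\bl^\flat$$
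is bijective, and $\Gamma^G\circ\pr=\otimes\circ\Gamma^{G^d}$.
\end{theo}

The problem is therefore to solve the equation $\ld_\bl^\flat=\FE(\bb)$ explicitly.

\subsection{Construction}
\label{construction}
Fix $\bb\in\B_\mu(\ld_b)$, with columns $x_1,\ldots,x_d$ and height functions $P_1,\ldots,P_{n-1}$.
For $1\le i<n$, put
$$D_i=\{k\in\{i-1,i+1\}\mid r_k>r_i\}\subseteq\{1,\ldots,n-1\}.$$
Call $S\subseteq\{1,\ldots,n-1\}$ {\it closed} if $D_i\subseteq S$ for all $i\in S$.
For any $S$, put $\ld_b^S=\ld_b+\sum_{i\in S}\al_i^\vee$.
For closed $S$, these are the weights called allowed in \cite{Shimada}.

\begin{lemm}
\label{closed}
A set $S$ is closed if and only if $\ld_b^S\in\{c,c+1\}^n$.
\end{lemm}
\begin{proof}
We obtain $\ld_b^S(i)$ from $\ld_b(i)$ by adding $1$ if $i\in S$ and subtracting $1$ if $i-1\in S$.
By \eqref{step}, the result leaves $\{c,c+1\}$ in exactly two situations: when $i-1\in S$, $i\notin S$ and $r_i>r_{i-1}$, and when $i\in S$, $i-1\notin S$ and $r_{i-1}>r_i$.
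These are the ways in which $S$ can fail to be closed.
\end{proof}

By descending induction on $r_i$, define $l_i\in\{0,\ldots,d\}$ to be the first point at which the function
\begin{equation}
\label{H}
H_i(l)=P_i(l)-|\{k\in D_i\mid l_k\le l\}|\qquad(0\le l\le d)
\end{equation}
attains its minimum.

\begin{lemm}
\label{columns}
All $l_i$ are positive.
If $S$ is closed, then $\bb$ has a conjugate $\bb^S$ of weight $\ld_b^S$, and the $j$-th column of $\bb^S$ is
$$x_j+\sum_{i\in S,\ l_i=j}\al_i^\vee.$$
\end{lemm}
\begin{proof}
We prove the second assertion, together with $l_i>0$ for $i\in S$, by induction on $|S|$.
This suffices because $\{1,\ldots,n-1\}$ is closed.
The case $S=\emptyset$ is trivial.
Otherwise take $i\in S$ with $r_i$ minimal.
Then $S'=S\setminus\{i\}$ is closed and $S'\cap\{i-1,i+1\}=D_i$.
So the $i$-th height function of $\bb^{S'}$ is $H_i$.
Both $\ld_b^{S'}$ and $\ld_b^{S'}+\al_i^\vee$ lie in $\{c,c+1\}^n$, which forces $\la\al_i,\ld_b^{S'}\ra=-1$.
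Hence $\te_i\bb^{S'}=s_i\bb^{S'}$ is nonzero and is the conjugate of weight $\ld_b^S$.
Now apply Lemma \ref{signature}.
\end{proof}

Let $w_j$ be the product of the $s_i$ with $l_i=j$, ordered so that letters with larger $r_i$ act first.
Let $\ld_b^\op$ be $\ld_b$ read backwards, and let $\bb^\op$ be the conjugate of $\bb$ of that weight.
The next lemma shows that the $w_j$ are the elements defined in \cite[\S4.2]{Shimada}.
The uniqueness argument is essentially the one given there.

\begin{lemm}
\label{w}
We have $\FE(\bb^\op)=(w_1x_1,\ldots,w_dx_d)$.
No other tuple in $W_0^d$ whose reduced words together use each $s_i$ exactly once has this property.
\end{lemm}
\begin{proof}
The first $i$ entries of $\ld_b^\op$ sum to $\lceil im/n\rceil$, so $\ld_b^\op=\ld_b+\sum_{i=1}^{n-1}\al_i^\vee$.
Enlarge $S$ from $\emptyset$ to $\{1,\ldots,n-1\}$ in order of decreasing $r_i$.
Each intermediate set is closed.
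By Lemma \ref{columns}, inserting $i$ adds $\al_i^\vee$ to the $l_i$-th column.
As the column stays in $\{0,1\}^n$, this is the action of $s_i$.
The first assertion follows.

Let $(w'_j)$ be any such tuple, and apply each $w_j'$ to $x_j$ letter by letter.
The letter $s_i$ adds a multiple of $\al_i^\vee$, and the total weight shows that it adds exactly $\al_i^\vee$.
Comparing columns, we see that $w'_j$ and $w_j$ have the same letters.
If $s_{i-1}$ and $s_i$ are both among them, one lowers the $i$-th entry and the other raises it.
This entry stays in $\{0,1\}$, so $x_j(i)$ decides which acts first.
All other pairs of letters commute, and so $w'_j=w_j$.
\end{proof}

We can now state Shimada's formula.
Put
$$w(\bb)=w_1^{-1}\cdots w_d^{-1},\qquad\Upsilon(\bb)=\{\up\in W_0\mid\up^{-1}\tau^m\up=w(\bb)\}.$$
Both $\tau^m$ and the Coxeter element $w(\bb)$ are $n$-cycles, so $|\Upsilon(\bb)|=n$.
For $\bc\in\B_\mu$, let $\xi(\bc)\in\Z^n$ be the vector with last entry $0$ such that $\la\al_i,\xi(\bc)\ra=\ve_i(\bc)$ for all $i$; it originates in \cite[\S4.4]{XZ}.
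Let $\ld_b^-$ be the anti-dominant element of $W_0\ld_b$, so that
$$\ld_b^-(k)=\lfloor(k-1+m)/n\rfloor,$$
and let $\bb^-$ be the conjugate of $\bb$ of this weight.
For $\up\in\Upsilon(\bb)$ and $1\le j\le d$, put
\begin{equation}
\label{xi}
\xi_j(\bb,\up)=\up\,\xi(\up^{-1}\bb^-)+\sum_{1\le l<j}\up w_1^{-1}\cdots w_{l-1}^{-1}x_l.
\end{equation}

\begin{theo}[{\cite[Theorem 4.4]{Shimada}}]
\label{main}
For every $\up\in\Upsilon(\bb)$, the following hold.
\begin{enumerate}[(i)]
\item $\up_{\xi_j(\bb,\up)}=\up w_1^{-1}\cdots w_{j-1}^{-1}$ for $1\le j\le d$.
\item $\xi_\bl(\bb,\up)\in\cA^\tp_{\mu_\bl,b_\bl}$, and $[\xi_\bl(\bb,\up)]=(\Gamma^{G^d})^{-1}(\FE(\bb))$.
\end{enumerate}
The $n$ tuples $\xi_\bl(\bb,\up)$ are distinct and lie in one $\eta^\Z$-orbit.
More precisely, for $1\le k\le n$ there is a unique $\up^{(k)}\in\Upsilon(\bb)$ sending $n$ to $k$, and $\xi_\bl(\bb,\up^{(k)})=\eta^{k-1}\xi_\bl(\bb,\up^{(1)})$.
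\end{theo}

\subsection{An Example}
\label{example}
We preview the proof on the example of \cite[\S4.3]{Shimada}.
Here $n=5$, $m=12$, and $\bb$ is the tableau with rows $1133$, $224$, $345$, $55$.
We find $(r_1,\ldots,r_4)=(2,4,1,3)$ and $(l_1,\ldots,l_4)=(2,2,3,4)$.
The vectors $a_j$ of \S\ref{periodic} are as follows.
{\small
$$\begin{array}{c|c|c|c|c|c}
j&x_j&a_j&a_j+5x_j&w_j&\lfloor a_j/5\rfloor\\ \hline
1&(0,0,1,0,0)&(14,12,6,3,0)&(14,12,11,3,0)&1&(2,2,1,0,0)\\
2&(0,0,1,1,1)&(14,12,11,3,0)&(14,12,16,8,5)&s_1s_2&(2,2,2,0,0)\\
3&(1,1,0,1,1)&(16,14,12,8,5)&(21,19,12,13,10)&s_3&(3,2,2,1,1)\\
4&(1,1,1,0,1)&(21,19,13,12,10)&(26,24,18,12,15)&s_4&(4,3,2,2,2)\\
5&&(26,24,18,15,12)&&&(5,4,3,3,2)
\end{array}$$}%
The letters $s_1,s_2,s_3,s_4$ exchange the pairs $(14,16)$, $(12,16)$, $(12,13)$, $(12,15)$, whose differences are the $r_i$.
The members of the $i$-th pair have different quotients by $5$ for $i\in S=\{1,2,4\}$.
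The steps of the path $\lfloor a_j/5\rfloor$ are the columns of $\bb^S=\te_1\te_2\te_4\bb$, and the path starts at $\xi(\bb^S)=(2,2,1,0,0)$.
Adding $1$ to the remainders of $a_1$ gives $(\up(1),\ldots,\up(5))=(5,3,2,4,1)$.
For this $\up$ we have $\bb^S=\up^{-1}\bb^-$ and $\xi_1(\bb,\up)=(0,1,2,0,2)$.

\section{Proof of Theorem \ref{main}}
\label{proof}
We construct the vectors $a_j$ in \S\ref{periodic}, study their quotients by $n$ in \S\ref{rounding}, and convert them into cocharacters in \S\ref{end}.

\subsection{A Periodic Sequence}
\label{periodic}
\begin{prop}
\label{sequence}
There are vectors $a_1,\ldots,a_{d+1}\in\Z^n$, each with strictly decreasing entries, such that:
\begin{enumerate}[(i)]
\item $a_{j+1}=w_j(a_j+nx_j)$ for $1\le j\le d$;
\item $a_{d+1}=a_1+m\one$;
\item when $w_j$ is applied to $a_j+nx_j$ letter by letter, each letter $s_i$ finds entries of the form $(u_i,u_i+r_i)$ in positions $(i,i+1)$.
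\end{enumerate}
\end{prop}
\begin{proof}
Starting from a vector $a_1$, to be chosen below, we perform $d$ rounds of translations.
By {\it move $i$} we mean the addition of $r_i\al_i^\vee$.
In round $j$ we first add $nx_j$, and then perform the moves $i$ with $l_i=j$, in order of decreasing $r_i$.
Let $a_{j+1}$ be the vector at the end of round $j$.
Every move is performed exactly once, so (ii) follows from \eqref{sum}.

The translations do not depend on $a_1$.
We can therefore choose the $n-1$ integers $\la\al_i,a_1\ra$ so that, for every $i$, the root $\al_i$ takes the value $-r_i$ just before move $i$.
Then move $i$ acts as $s_i$, and $\al_i$ takes the value $r_i$ just after it.
This gives (i) and (iii).

It remains to show that $\la\al_i,a_{l+1}\ra>0$ for $1\le i<n$ and $0\le l\le d$.
Fix $i$ and $l$.
Below, the upper sign applies if $l\geq l_i$ and the lower sign if $l<l_i$.
Let $N$ be the set of $k\in\{i-1,i+1\}$ such that move $k$ is performed between move $i$ and the end of round $l$, whichever of these comes first.
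(The end of round $0$ is the start.)
Such a move lowers the value of $\al_i$ by $r_k$, and moves $k$ with $|k-i|>1$ do not change it.
Hence
$$\la\al_i,a_{l+1}\ra=n\big(P_i(l)-P_i(l_i)\big)\pm\Big(r_i-\sum_{k\in N}r_k\Big).$$
For $k\in D_i$, move $k$ precedes move $i$ if and only if $l_k\le l_i$.
So such a $k$ lies in $N$ if and only if $\min\{l,l_i\}<l_k\le\max\{l,l_i\}$, and \eqref{H} gives
$$P_i(l)-P_i(l_i)=H_i(l)-H_i(l_i)\pm|N\cap D_i|.$$
Put $r'_k=r_k-n$ if $k\in D_i$, and $r'_k=r_k$ otherwise.
The two formulas combine to
\begin{equation}
\label{gap}
\la\al_i,a_{l+1}\ra=n\big(H_i(l)-H_i(l_i)\big)\pm e,\qquad e=r_i-\sum_{k\in N}r'_k.
\end{equation}
By \eqref{step}, we always have $r'_{i-1}=r_i-m_0$ and $r'_{i+1}=r_i+m_0-n$.
Thus $e$ is one of $r_i$, $m_0$, $n-m_0$, $n-r_i$, and in particular $0<e<n$.
Since $l_i$ is the first minimum point of $H_i$, the integer $H_i(l)-H_i(l_i)$ is at least $0$ for $l\geq l_i$ and at least $1$ for $l<l_i$.
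In both cases \eqref{gap} is positive.
\end{proof}

\subsection{Rounding Down}
\label{rounding}
\begin{prop}
\label{floor}
Let $a_1,\ldots,a_{d+1}$ be any vectors as in Proposition \ref{sequence}, and put $y_j=\lfloor a_j/n\rfloor$.
Then $\bb$ has a conjugate $\bc$ of weight $y_{d+1}-y_1$, and $\ve_i(\bc)=\la\al_i,y_1\ra$ for all $i$.
\end{prop}
\begin{proof}
Put $\delta_i=\lfloor(u_i+r_i)/n\rfloor-\lfloor u_i/n\rfloor\in\{0,1\}$ and $S=\{i\mid\delta_i=1\}$.
Exchanging $u_i$ and $u_i+r_i$ adds $\delta_i\al_i^\vee$ to the rounded vector.
So (i) and (iii) give
$$y_{j+1}-y_j=x_j+\sum_{i\in S,\ l_i=j}\al_i^\vee.$$
Summing over $j$, we get $y_{d+1}-y_1=\ld_b^S$.
By (ii) this vector lies in $\{c,c+1\}^n$, so $S$ is closed by Lemma \ref{closed}.
By Lemma \ref{columns}, the $y_{j+1}-y_j$ are the columns of $\bc=\bb^S$.
Lemma \ref{signature} now gives
$$\ve_i(\bc)=\la\al_i,y_1\ra-\min_{1\le j\le d+1}\la\al_i,y_j\ra.$$
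All $y_j$ are dominant, so it suffices to find one with $\la\al_i,y_j\ra\le0$.

Take $j=l_i$.
The letters of $w_j$ other than $s_i$ preserve the set of the first $i$ positions.
So in $a_j+nx_j$, the number $u_i$ is among the first $i$ entries and $u_i+r_i$ is among the last $n-i$.
In $a_{j+1}$ it is the other way round.
Since $a_j$ and $a_{j+1}$ are decreasing and $x_j\in\{0,1\}^n$, we get
\begin{align*}
a_j(i)&\le u_i, & a_j(i+1)&\geq u_i+r_i-n,\\
a_{j+1}(i)&\le u_i+r_i, & a_{j+1}(i+1)&\geq u_i.
\end{align*}
Therefore $\la\al_i,y_j\ra\le1-\delta_i$ and $\la\al_i,y_{j+1}\ra\le\delta_i$.
One of these bounds is $0$.
\end{proof}

\subsection{End of the Proof}
\label{end}
For $\ld\in\Z^n$, let $a(\ld)$ be the vector listing the numbers $n\ld(i)+i-1$ in decreasing order.
Every decreasing integer vector whose entries are distinct modulo $n$ equals $a(\ld)$ for a unique $\ld$.
By definition, $\chi_{i,k}\in\up_\ld\Phi_+$ if and only if $n\ld(i)+i>n\ld(k)+k$.
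So the $i$-th entry of $a(\ld)$ is $n\ld(\up_\ld(i))+\up_\ld(i)-1$.
Together with the formula for $\eta\ld$, this gives
\begin{equation}
\label{dictionary}
\up_\ld(i)\equiv a(\ld)(i)+1\ \ (\mathrm{mod}\ n),\quad\ \ \up_\ld^{-1}\ld=\lfloor a(\ld)/n\rfloor,\quad\ \ a(\eta\ld)=a(\ld)+\one.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1\le k\le n$.
The conditions of Proposition \ref{sequence} are preserved when the same integer multiple of $\one$ is added to all $a_j$.
So we may take $a_1(n)=k-1$.
In this proof, (i) and (ii) refer to that proposition.

By (i), the multiset of residues of $a_j$ modulo $n$ is independent of $j$.
By (ii), it is stable under adding $m$.
Since $m$ is prime to $n$, every residue occurs exactly once.
Hence $a_j=a(\ld_j)$ for some $\ld_j\in\Z^n$, and $\ld_{d+1}=\eta^m\ld_1=b\ld_1$.
Put $\up=\up_{\ld_1}$, and note that $\up(n)=k$.

Taking remainders in (i) and (ii) and using \eqref{dictionary}, we obtain
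$$\up_{\ld_{j+1}}=\up_{\ld_j}w_j^{-1},\qquad\up_{\ld_{d+1}}=\tau^m\up.$$
Thus $\up_{\ld_j}=\up w_1^{-1}\cdots w_{j-1}^{-1}$ and $\up\in\Upsilon(\bb)$.
Taking quotients in (i), we obtain $\up_{\ld_{j+1}}^{-1}\ld_{j+1}=w_j(\up_{\ld_j}^{-1}\ld_j+x_j)$, that is,
\begin{equation}
\label{recursion}
\ld_{j+1}=\ld_j+\up_{\ld_j}x_j\qquad(1\le j\le d).
\end{equation}
This says that $\ld_\bl=(\ld_1,\ldots,\ld_d)$ satisfies $\ld_\bl^\flat=\FE(\bb)$.

Next we identify $\ld_1$.
The remainder of $a_1(i)$ is $\up(i)-1$, so (ii) gives
$$(y_{d+1}-y_1)(i)=\lfloor(\up(i)-1+m)/n\rfloor=\ld_b^-(\up(i)).$$
The conjugate $\bc$ in Proposition \ref{floor} therefore has weight $\up^{-1}\ld_b^-$, and so $\bc=\up^{-1}\bb^-$.
As $y_1(n)=0$, that proposition gives $y_1=\xi(\up^{-1}\bb^-)$.
Hence $\ld_1=\up y_1=\xi_1(\bb,\up)$, and \eqref{recursion} yields $\ld_\bl=\xi_\bl(\bb,\up)$.
In view of Theorem \ref{Nie}, both numbered assertions of Theorem \ref{main} hold for this $\up$.

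Finally, let $k$ run from $1$ to $n$.
The resulting elements $\up=\up^{(k)}$ are distinct because $\up^{(k)}(n)=k$, so they exhaust $\Upsilon(\bb)$.
We pass from $k$ to $k+1$ by adding $\one$ to every $a_j$, and by \eqref{dictionary} this replaces $\ld_\bl$ by $\eta\ld_\bl$.
The $n$ tuples are distinct because their vectors $a_1$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $\ld_\bl^k(\bb)=\xi_\bl(\bb,\up^{(k)})$.
By Theorem \ref{Nie} and \eqref{fiber}, $\pr$ sends a class to $(\Gamma^G)^{-1}(\bb)$ if and only if $\Gamma^{G^d}$ sends it to $\FE(\bb)$.
So all assertions follow from Theorem \ref{main}.
\end{proof}

\begin{rema}
The proof of Theorem \ref{main} never uses that $x_1,\ldots,x_d$ are the columns of a semistandard tableau.
Formula \eqref{xi}, read in the crystal $\B_{\mu_\bl}$, therefore inverts $\Gamma^{G^d}$ on all of $\B_{\mu_\bl}(\ld_b)$.
\end{rema}

\begin{thebibliography}{99}
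\bibitem{HV}
P.~Hamacher and E.~Viehmann, \emph{Irreducible components of minuscule affine Deligne-Lusztig varieties}, Algebra Number Theory \textbf{12} (2018), 1611--1634.

\bibitem{HK}
J.~Hong and S.-J.~Kang, \emph{Introduction to quantum groups and crystal bases}, Graduate Studies in Mathematics, vol.~42, Amer. Math. Soc., 2002.

\bibitem{dJO}
A.~J.~de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem{Kashiwara}
M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem{Littelmann}
P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. (2) \textbf{142} (1995), 499--525.

\bibitem{MTW}
J.~McCammond, H.~Thomas and N.~Williams, \emph{Fixed points of parking functions}, arXiv:1901.02906.

\bibitem{Nie}
S.~Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{10} (2022), 433--510.

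\bibitem{Shimada}
R.~Shimada, \emph{Semi-modules and crystal bases via affine Deligne-Lusztig varieties}, arXiv:2212.12855.

\bibitem{Shimada2}
R.~Shimada, \emph{The Ekedahl-Oort stratification and the semi-module stratification}, arXiv:2309.03371.

\bibitem{Shimada3}
R.~Shimada, \emph{On $\mathbb J$-strata with parahoric stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.

\bibitem{Viehmann}
E.~Viehmann, \emph{The dimension of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 513--526.

\bibitem{XZ}
L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem{ZZ}
R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{8} (2020), 149--241.
\end{thebibliography}
\end{document}
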